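\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Closed Manifolds and Sections in the Whitney Extension Problem for Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
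\DeclareMathOperator{\lk}{lk}

\begin{document}
\maketitle

\begin{abstract}
O'Neill proved that a compact set $E\subset\R^n$ lies in a $d$-dimensional $C^m$ manifold with boundary exactly when a Glaeser refinement has nonempty fibers and a Grassmannian-valued selection exists. We strengthen both the hypothesis and the conclusion. The selection condition can be dropped if and only if $d\le2$. The manifold can always be taken closed if and only if $n>2d-\alpha(d)$, where $\alpha(d)$ counts the ones in the binary expansion of $d$, and we identify the exact obstruction in all other dimensions. It can be taken connected, with one unavoidable exception. O'Neill's conjecture that it can be taken to be a section of the given bundle of jets holds for every $m$ when the fibers are cosets of modules, and is false without that assumption. Finally, for all $n>d\ge8$ no algorithm can replace the selection condition, even for semialgebraic $E$.
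\end{abstract}

\section{Introduction}

Whitney's extension problem asks which functions on a compact set are restrictions of $C^m$ functions. Fefferman \cite{F06} solved it by iterating an operation on families of jets called Glaeser refinement, and Fefferman and Luli \cite{FL14} treated vector-valued functions. We are concerned with the geometric counterpart.

\begin{problem}\label{prob}
Fix $m\ge1$ and $1\le d<n$. Decide whether a given compact set $E\subset\R^n$ lies in a $d$-dimensional $C^m$ submanifold. If it does, decide whether the submanifold can be closed (compact and without boundary), connected, and subject to given constraints on its jets.
\end{problem}

The first question was studied by O'Neill \cite{ON}. He attaches to each $x\in E$ a set $H_*(x)$ of candidate jets, obtained by Glaeser refinement, and the set $\hat H_*(x)$ of their tangent planes. His main theorem produces a compact manifold with boundary containing $E$ when all $H_*(x)$ are nonempty and there is a continuous choice $f(x)\in\hat H_*(x)$. He shows that $f$ always exists for $d=1$ and need not exist for $d\ge3$. His manifold may be disconnected. When he starts from a smaller family of jets $H(x)$, he proves for $m=1$ that the manifold can have its jets in $H(x)$ at every $x\in E$, and he conjectures this for $m\ge2$. For $m=1$, manifolds tangent to a given plane field along a compact set had also been constructed by Bonatti and Crovisier \cite[Section 3]{BC}.

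Our results, stated formally in Section \ref{sec:GR}, are the following.
\begin{enumerate}
\item The selection $f$ always exists for $d=2$. So for curves and surfaces, and in no other dimension, Glaeser refinement alone answers the first question.
\item A closed manifold exists exactly when, for some $f$, an associated map from $E$ to a Thom space is null-homotopic. For $n=d+1$ or $2n\ge3d$ this is the vanishing of one Stiefel--Whitney class. It is automatic precisely when $n>2d-\alpha(d)$, where $\alpha(d)$ is the number of ones in the binary expansion of $d$.
\item The manifold can be connected, unless $E$ properly contains a closed connected $d$-manifold.
\item O'Neill's conjecture is true for all $m$ if the fibers are cosets of modules, as they are in \cite{F06,FL14} and as $H_*(x)$ is. For arbitrary affine fibers it is false whenever $m,d\ge2$.
\item For $n>d\ge8$, the first question is algorithmically undecidable for semialgebraic $E$.
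\end{enumerate}

Two examples illustrate the second point. A M\"obius band in $\R^3$ lies in no closed surface, since closed surfaces in $\R^3$ are two-sided. Now consider, for small $\epsilon>0$,
\[
E_1=\{(x,0,0)+t(x_1x,x_2,x_3): x\in S^2,\ |t|\le\epsilon\}\subset\R^3\times\R\times\R .
\]
This is a copy of $S^2\times[-\epsilon,\epsilon]$ whose normal bundle restricts to $TS^2$. It has no nowhere-zero normal field, so we cannot close it up by pushing off a parallel copy. It lies in no closed orientable $3$-manifold in $\R^5$, since the normal Euler class of such a manifold vanishes. Yet $5>2\cdot3-\alpha(3)$, so $E_1$ does lie in a closed, necessarily non-orientable, $3$-manifold.

The framework of M-bundles, the passage to local graphs, and the use of Michael's selection theorem come from \cite{ON}. Our pasting argument is different. The closing-up argument uses the Pontryagin--Thom construction and classical theorems of Thom \cite{T} and Massey \cite{Ma}. The same number $2d-\alpha(d)+1$ appears in Brown's theorem on embeddings up to cobordism \cite{B}. The idea of encoding Hilbert's tenth problem in the extension of maps to $S^2$ is due to \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}. Manin and Weinberger \cite{MW} applied related ideas to immersions. Our addition is an encoding inside $\R^5$, together with its translation into Problem \ref{prob}. Apart from Remark \ref{rmk:low}, we do not settle decidability for $3\le d\le7$.

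Section \ref{sec:background} collects the results we quote, and Section \ref{sec:GR} states the theorems. Section \ref{sec:local} constructs local sections, Section \ref{sec:paste} pastes them, and Section \ref{sec:close} makes the result closed and connected. Section \ref{sec:selection} treats $d\le2$. Section \ref{sec:sharp} proves sharpness and Section \ref{sec:undec} proves undecidability.

\section{Background Material}\label{sec:background}

\subsection{Notation}

Throughout, $c=n-d$ and $E\subset\R^n$ is compact and nonempty. Unless we say otherwise, a \emph{manifold} is an embedded $d$-dimensional $C^m$ submanifold of $\R^n$ without boundary. It need not be a closed subset. Tangent spaces are linear subspaces, and \emph{smooth} means $C^\infty$. We fix a Riemannian distance on the Grassmannian $\Gr(n,d)$ of $d$-planes in $\R^n$.

For $Q\in O(n)$ write $Q^Tx=(x_Q,x_Q^\perp)\in\R^d\times\R^c$, and let $G_Q(F)=\{x:x_Q^\perp=F(x_Q)\}$. Let $\Omega_Q\subset\Gr(n,d)$ be the open set of planes of the form $G_Q(A)$ with $A$ linear. The \emph{slope} $s_Q(G_Q(A))=A$ is a diffeomorphism from $\Omega_Q$ to $\R^{c\times d}$. Any two $d$-planes have a common complement, so they lie in a common $\Omega_Q$.

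Let $\PP$ be the space of polynomial maps $\R^d\to\R^c$ of degree at most $m$, and let $J_uF\in\PP$ be the Taylor polynomial of $F$ at $u$. The product $(\chi,P)\mapsto J_u(\chi P)$ makes $\PP$ a module over the ring of $m$-jets of functions at $u$. A \emph{module coset at $u$} is a translate of a submodule. Equivalently, it is a nonempty set containing $J_u(\chi P+(1-\chi)P')$ whenever it contains $P,P'$ and $\chi$ is a polynomial. If $\theta_i,F_i$ are $C^m$, $\sum\theta_i=1$ near $u$, and all $J_uF_i$ lie in a module coset, then so does $J_u(\sum\theta_iF_i)$.

\subsection{Transversality and Thom Spaces}

We use the following standard form of transversality \cite[Chapters 2--3]{H}. Let $\Phi$ be a continuous map of smooth manifolds that is smooth, and transverse to a closed submanifold $Z$, near a closed set $A$. Then $\Phi$ can be approximated in the strong $C^0$ topology by smooth maps that are transverse to $Z$ and equal to $\Phi$ on $A$.

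Let $\gamma_k=\{(V,v):V\in\Gr(k,c),\ v\in V\}$, and let $Th_k=\gamma_k\cup\{\infty\}$ be its one-point compactification. This is a finite CW complex, hence an absolute neighborhood retract. The Thom space $MO(c)$ is the union of the $Th_k$. For a continuous $f:X\to\Gr(n,d)$, let $f^\perp$ be the rank $c$ bundle with fibers $f(x)^\perp$, and define the \emph{Euler map}
\[
\eu(f):X\to MO(c),\qquad x\mapsto(f(x)^\perp,0).
\]
The Thom class pulls back under $\eu(f)$ to the Stiefel--Whitney class $w_c(f^\perp)$. By the Thom isomorphism, every mod $2$ class of positive degree pulls back to a multiple of $w_c(f^\perp)$. On $E$ we use \v Cech cohomology.

\begin{theorem}[Thom {\cite[Chapter II]{T}}]\label{thm:thom}
The space $MO(1)$ is a $K(\Z_2,1)$. For $c\ge2$ there is a map from $MO(c)$ to a finite product of spaces $K(\Z_2,j)$, $j\ge c$, which is bijective on $\pi_i$ for $i<2c$ and surjective on $\pi_{2c}$.
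\end{theorem}

\begin{theorem}[Massey \cite{Ma}]\label{thm:massey}
The dual Stiefel--Whitney classes of a closed $d$-manifold satisfy $\bar w_i=0$ for $i>d-\alpha(d)$.
\end{theorem}

\subsection{The Classical Extension Theorem}

Fix a large integer $\kb\ge2$, depending only on $m,d,n$. Let $K\subset\R^d$ be compact, and let $H(u)$ be a module coset at $u$ for each $u\in K$. The family is \emph{Glaeser-stable} if the following holds. Given $u_0\in K$, $P_0\in H(u_0)$ and $\epsilon>0$, there is $\delta>0$ such that any $u_1,\dots,u_\kb\in K\cap B(u_0,\delta)$ admit $P_i\in H(u_i)$ with
\begin{equation}\label{eq:GR}
|\partial^\beta(P_i-P_j)(u_i)|\le\epsilon|u_i-u_j|^{m-|\beta|}\qquad(|\beta|\le m,\ 0\le i,j\le\kb).
\end{equation}

\begin{theorem}[Fefferman--Luli {\cite[Theorem 2]{FL14}}]\label{thm:FL}
If the family is Glaeser-stable, there is $F\in C^m(\R^d,\R^c)$ with $J_uF\in H(u)$ for all $u\in K$.
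\end{theorem}

Shrinking one fiber $H(u_0)$ to a single element $P_0$ preserves stability: take $P_i=P_0$ whenever $u_i=u_0$. So we may also require $J_{u_0}F=P_0$.

\section{M-Bundles and the Main Theorems}\label{sec:GR}

We first recall the definitions of \cite{ON}. An \emph{M-bundle} $\HH$ over $E$ assigns to each $x\in E$ and $Q\in O(n)$ an affine subspace $H^Q(x)\subset\PP$, possibly empty. Put $H(x)=\{(Q,P):P\in H^Q(x)\}$. The M-bundle is
\begin{itemize}
\item \emph{nontrivial} if every $H(x)$ is nonempty;
\item \emph{proper} if $P(x_Q)=x_Q^\perp$ for all $(Q,P)\in H(x)$;
\item \emph{consistent} if, whenever $(Q,P)\in H(x)$ and $G_Q(P)$ agrees near $x$ with a $C^m$ graph $G_R(F)$, we have $(R,J_{x_R}F)\in H(x)$.
\end{itemize}
For a proper, consistent M-bundle, $H(x)$ is thus a set of $m$-jets of manifolds through $x$, each recorded in every coordinate system in which it is a graph.

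The \emph{Glaeser refinement} of $\HH$ keeps those $P_0\in H^Q(x_0)$ with the following property. For each $\epsilon>0$ there is $\delta>0$ such that any $x_1,\dots,x_\kb\in E\cap B(x_0,\delta)$ admit $P_i\in H^Q(x_i)$ satisfying \eqref{eq:GR} with $u_i=(x_i)_Q$. We call $\HH$ \emph{Glaeser-stable} if nothing is discarded. Starting from $H_0^Q(x)=\{P:P(x_Q)=x_Q^\perp\}$, a number of refinements depending only on $m,d,n$ leads to a Glaeser-stable M-bundle \cite[Section 3]{ON}. We denote it by $\HH_*$.

A \emph{section} of $\HH$ is a manifold $\M\supset E$ whose jet at each $x\in E$ lies in $H(x)$. If $\M$ has boundary, we require $E$ to lie in its interior. Let $\hat H(x)\subset\Gr(n,d)$ be the set of tangent planes of the jets in $H(x)$. A \emph{selection} for $\HH$ is a continuous $f:E\to\Gr(n,d)$ with $f(x)\in\hat H(x)$ for all $x$. Every section $\M$ gives the selection $T\M|_E$.

\begin{definition}
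An M-bundle is \emph{admissible} if it is nontrivial, proper, consistent and Glaeser-stable, and each nonempty $H^Q(x)$ is a module coset at $x_Q$.
\end{definition}

The module condition is the one required by Theorem \ref{thm:FL}. For $m=1$ it follows from properness. Lemma \ref{lem:star} shows that $\HH_*$ is admissible whenever it is nontrivial.

\begin{theorem}\label{thm:main}
Let $\HH$ be an admissible M-bundle over $E$. If $d\le2$, then $\HH$ has a selection. For any $d$ and any selection $f$, the following hold.
\begin{enumerate}
\item[(a)] $\HH$ has a section $\M$ that is a compact manifold with (possibly empty) boundary, with $T\M|_E$ homotopic to $f$.
\item[(b)] Such an $\M$ can be chosen closed if and only if $\eu(f)$ is null-homotopic.
\item[(c)] If $c=1$ or $d\le2c$, then $\eu(f)$ is null-homotopic if and only if $w_c(f^\perp)=0$.
\item[(d)] If $n>2d-\alpha(d)$, then $\eu(f)$ is null-homotopic.
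\end{enumerate}
Furthermore, in (a) and (b) the jets of $\M$ at finitely many points $a\in E$ may be prescribed arbitrarily in $H(a)$. At the same time $\M$ may be taken connected, unless $E$ properly contains a closed connected manifold.
\end{theorem}

In the exceptional case no connected manifold contains $E$, because the closed submanifold would be open and closed in it.

Refinement is monotone, so every proper Glaeser-stable M-bundle is contained in $\HH_*$. Applying Theorem \ref{thm:main} to $\HH_*$ therefore recovers the main theorem of \cite{ON}, with no module assumption. It also gives the following.

\begin{corollary}\label{cor}
The set $E$ lies in a closed manifold if and only if $\HH_*$ has a selection $f$ with $\eu(f)$ null-homotopic. If $d\le2$, then $E$ lies in a manifold if and only if $\HH_*$ is nontrivial. If $d=1$, or if $d=2$ and $n\ge4$, this manifold can be taken closed.
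\end{corollary}

None of the restrictions in Theorem \ref{thm:main} that make a condition automatic can be relaxed, and the module condition cannot be removed.

\begin{theorem}\label{thm:sharp}
Let $1\le d<n$ and $m\ge1$.
\begin{enumerate}
\item[(a)] {\rm(O'Neill)} If $d\ge3$, there is an $E$ for which $\HH_*$ is nontrivial and has no selection.
\item[(b)] If $n\le2d-\alpha(d)$, there is an $E$ that lies in a smooth $d$-manifold but in no closed $C^1$ $d$-manifold.
\item[(c)] If $m,d\ge2$, there is a nontrivial, proper, consistent, Glaeser-stable M-bundle over a line segment that has a selection but no section.
\end{enumerate}
\end{theorem}

Nontriviality of $\HH_*$ is a first-order statement about $E$. By Tarski's theorem it can be decided when $E$ is semialgebraic and defined over $\mathbb Q$. So for such sets and $d\le2$, Corollary \ref{cor} yields an algorithm. This fails in higher dimensions.

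\begin{theorem}\label{thm:undec}
Fix $n>d\ge8$ and $m\ge1$. No algorithm decides whether a given compact semialgebraic set $E\subset\R^n$, defined over $\mathbb Q$, lies in a $d$-dimensional $C^m$ manifold. The same is true for closed connected manifolds. Both statements remain true for sets that are contractible and locally contained in real-analytic $d$-manifolds.
\end{theorem}

\section{Constructing Local Sections}\label{sec:local}

The first lemma is the local interpolation lemma of \cite{ON}. We include a proof to show where the module condition enters.

\begin{lemma}\label{lem:local}
Let $\HH$ be proper and Glaeser-stable, with every nonempty $H^Q(x)$ a module coset. Let $P\in H^Q(a)$. Then there are a compact neighborhood $K$ of $a$ in $E$ and $F\in C^m(\R^d,\R^c)$ with $J_{a_Q}F=P$ and $J_{x_Q}F\in H^Q(x)$ for all $x\in K$. In particular $K\subset G_Q(F)$, and $x\mapsto x_Q$ is injective on $K$.
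\end{lemma}

\begin{proof}
Apply stability to $P$ with $\epsilon=1$ to get $\delta$, and let $K=E\cap\overline B(a,\delta/2)$. Then $H^Q(x)\ne\emptyset$ for $x\in K$. If $x,x'\in K$ and $x_Q=x'_Q$, then \eqref{eq:GR} with $\beta=0$ and properness give $x=x'$. So $x\mapsto x_Q$ is a homeomorphism from $K$ onto a compact set $K'\subset\R^d$. Since its inverse is continuous, the family $H'(x_Q)=H^Q(x)$ over $K'$ is Glaeser-stable in the classical sense. Its fibers are module cosets, so Theorem \ref{thm:FL} applies.
\end{proof}

\begin{lemma}\label{lem:star}
Every nonempty $H_*^Q(x)$ is a module coset. The set $H_*(x)$ consists exactly of the jets at $x$ of manifolds that contain a neighborhood of $x$ in $E$. Hence $\HH_*$ is admissible if it is nontrivial, and every manifold containing $E$ is a section of it.
\end{lemma}

\begin{proof}
The sets $H_0^Q(x)$ are module cosets, so we check that refinement preserves this property. Suppose $P_0,P_0'$ survive at $x_0$, and let $\chi$ be a polynomial. Given $x_1,\dots,x_\kb$ within a small distance $\delta$ of $x_0$, choose $P_i$ and $P_i'$ as in \eqref{eq:GR}. Put $R_i=P_i-P_i'$ and $P_i''=P_i'+J_{u_i}(\chi R_i)\in H^Q(x_i)$. Then
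\[
P_i''-P_j''=(P_i'-P_j')+J_{u_i}\big(\chi(R_i-R_j)\big)+\big(J_{u_i}(\chi R_j)-J_{u_j}(\chi R_j)\big).
\]
The $R_j$ are bounded in terms of $R_0$, by \eqref{eq:GR}. By Leibniz's rule and Taylor's theorem, the $P_i''$ satisfy \eqref{eq:GR} with $C(\epsilon+\delta)$ in place of $\epsilon$, where $C$ is independent of $\epsilon$, $\delta$ and the points $x_1,\dots,x_\kb$. So $P_0''$ survives.

Lemma \ref{lem:local} now shows that each jet in $H_*(x)$ comes from a manifold as stated. Conversely, suppose a $C^m$ graph contains an open subset of $E$. By Taylor's theorem and induction, its jets at the points of that subset survive every refinement. The resulting description of $H_*(x)$ does not involve $Q$, so $\HH_*$ is consistent.
\end{proof}

Through Section \ref{sec:selection}, $\HH$ is admissible. Consistency gives
\begin{equation}\label{eq:affine}
s_Q(\hat H(x)\cap\Omega_Q)=\{\nabla P(x_Q):P\in H^Q(x)\},
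\end{equation}
which is an affine space.

\begin{lemma}\label{lem:adjust}
Let $f$ be a selection, $Z\subset E$ a finite set, and $W_a\in\hat H(a)$ for $a\in Z$. Then $f$ is homotopic to a selection that takes the value $W_a$ at each $a\in Z$.
\end{lemma}

\begin{proof}
Fix $a\in Z$ and choose $Q$ with $f(a),W_a\in\Omega_Q$. Take $F$ and $K$ from Lemma \ref{lem:local} with $\nabla F(a_Q)=s_Q(W_a)$. Shrink $K$ so that $f(K)\subset\Omega_Q$ and $K\cap Z=\{a\}$. Let $\varphi:E\to[0,1]$ be continuous, supported in the relative interior of $K$, with $\varphi(a)=1$. For $x\in K$ and $0\le t\le1$, replace the slope of $f(x)$ by
\[
(1-t\varphi(x))\,s_Q(f(x))+t\varphi(x)\nabla F(x_Q).
\]
By \eqref{eq:affine} this is a homotopy through selections. Repeat for each point of $Z$.
\end{proof}

\section{Pasting Local Sections}\label{sec:paste}

We paste in one linear coordinate system at a time. Each step is then an average of graphs with scalar weights, an operation that preserves module cosets.

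\begin{proposition}\label{prop:paste}
Let $f$ be a selection, $\epsilon>0$, and $Z\subset E$ finite. For $a\in Z$ let $j_a$ be a jet in $H(a)$ with tangent plane $f(a)$. Then $\HH$ has a section $\M$ with jet $j_a$ at each $a\in Z$ and with $\dist(T_x\M,f(x))<\epsilon$ for all $x\in E$.
\end{proposition}

\begin{proof}
By \eqref{eq:affine}, Lemma \ref{lem:local} and compactness, there are open balls $B_1,\dots,B_N$ and $Q_1,\dots,Q_N\in O(n)$ with the following properties. The concentric balls $O_i$ of half the radius cover $E$. On $K_i=E\cap\overline{B_i}$ the map $x\mapsto x_{Q_i}$ is injective, and $f(K_i)\subset\Omega_{Q_i}$. Fix smooth $\lambda_i:\R^n\to[0,1]$, supported in $B_i$ and equal to $1$ on $O_i$. Only after these choices do we pick a small $\eta>0$.

\emph{Step 1: one coordinate system.} Fix $i$ and write $Q=Q_i$. We construct $F_i\in C^m(\R^d,\R^c)$ that has jet $j_a$ at each $a\in Z\cap K_i$ and satisfies
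\begin{equation}\label{eq:Fi}
J_{x_Q}F_i\in H^Q(x),\qquad|\nabla F_i(x_Q)-s_Q(f(x))|<\eta\qquad(x\in K_i).
\end{equation}
For $a\in K_i$ choose $P_a\in H^Q(a)$ with slope $s_Q(f(a))$, representing $j_a$ if $a\in Z$. Let $F^a$ be given by Lemma \ref{lem:local}. The projection of $K_i$ is a homeomorphism onto its image. So there is an open set $V_a\ni a_Q$ in $\R^d$ such that $F^a$ satisfies \eqref{eq:Fi} at every $x\in K_i$ with $x_Q\in V_a$. We may assume that $b_Q\notin V_a$ for all $b\in(Z\cap K_i)\setminus\{a\}$.

Take finitely many smooth $\theta_a\ge0$, compactly supported in $V_a$, whose sum is $1$ near the projection of $K_i$. Set $F_i=\sum\theta_aF^a$. The first part of \eqref{eq:Fi} holds by the module condition. At $x\in K_i$ all contributing $F^a$ take the value $x_Q^\perp$, so $\nabla F_i(x_Q)=\sum\theta_a(x_Q)\nabla F^a(x_Q)$. This gives the second part. For $a\in Z\cap K_i$ we have $\theta_a=1$ near $a_Q$, so the jet at $a$ is $j_a$.

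\emph{Step 2: induction over coordinate systems.} A \emph{field of germs} over a relatively open $O\subset E$ assigns to each $x\in O$ a germ $\M_x$ of a manifold at $x$, in such a way that locally on $O$ a single manifold represents all the germs. Call the field \emph{$\rho$-good} if, for all $x\in O$, the jet of $\M_x$ lies in $H(x)$, equals $j_x$ when $x\in Z$, and has tangent plane within $\rho$ of $f(x)$.

Let $E_i=E\cap(O_1\cup\dots\cup O_i)$. We claim that for small $\eta$ there is a $C_i\eta$-good field over $E_i$, with $C_i$ independent of $\eta$. For $i=0$ there is nothing to prove. Given the field over $E_{i-1}$, write $Q=Q_i$ and define a new one as follows.
\begin{enumerate}
\item At $x\in E\cap O_i$, take the germ of $G_Q(F_i)$.
\item At $x\in E_{i-1}\setminus\operatorname{supp}\lambda_i$, keep the old germ.
\item At $x\in E_{i-1}\cap B_i$, the old germ is a graph $G_Q(F')$ if $\eta$ is small, because $f(K_i)$ is a compact subset of $\Omega_Q$. Take the germ of
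\[
G_Q\big(\lambda F_i+(1-\lambda)F'\big),\qquad\text{where }\lambda(u)=\lambda_i\big(Q(u,F_i(u))\big).
\]
\end{enumerate}
These three relatively open sets cover $E_i$, and the first two are disjoint. Where the third meets the first we have $\lambda=1$ near $x_Q$. Where it meets the second we have $\lambda=0$ near $x_Q$. So the rules agree on overlaps and define a field of germs.

In the third case both $J_{x_Q}F_i$ and $J_{x_Q}F'$ lie in $H^Q(x)$. So the new jet does too, and it equals $j_x$ if $x\in Z$. Since $F_i(x_Q)=F'(x_Q)$, the new slope is a convex combination of $\nabla F_i(x_Q)$ and $\nabla F'(x_Q)$. The chart $s_Q$ is bi-Lipschitz on a fixed compact neighborhood of $f(K_i)$. Hence the new field is $C_i\eta$-good, with $C_i$ depending only on $C_{i-1}$ and that neighborhood. This proves the claim. Choose $\eta$ small enough for all $N$ steps and so that $C_N\eta<\epsilon$.

\emph{Step 3: from germs to a manifold.} Cover $E=E_N$ by finitely many open balls $D_k$ such that a manifold $\N_k$ represents the field at all points of $E\cap\overline{D_k}$. Let $X_{kl}$ be the set of points of $\overline{D_k}\cap\overline{D_l}$ at which the sets $\N_k$ and $\N_l$ have different germs. It is compact and disjoint from $E$. Put
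\[
U=\bigcup_kD_k\setminus\bigcup_{k,l}X_{kl},\qquad\M=U\cap\bigcup_k(\N_k\cap D_k).
\]
Near any point of $U\cap D_k$, the set $\M$ coincides with $\N_k$. So $\M$ is a manifold with the required germs along $E$.
\end{proof}

\section{Closing and Connecting the Manifold}\label{sec:close}

\begin{lemma}\label{lem:equation}
Let $K$ be a compact subset of a manifold $\N$. There are an open set $U\supset K$, a smooth map $\xi:U\to\Gr(n,c)$ with $\xi|_K$ homotopic to $(T\N)^\perp|_K$, and $C^m$ sections $g,\tilde g$ of the bundle $\xi$, transverse to the zero section, such that:
\begin{enumerate}
\item $g^{-1}(0)=\N\cap U$;
\item $\tilde g$ is smooth off $K$, and $\tilde g^{-1}(0)$ contains $K$ and has the same $m$-jets as $\N$ along $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi$ smooth near $K$ and uniformly close to $(T\N)^\perp$ on $K$. For $a\in K$, let $h_a$ be a $C^m$ submersion to $\R^c$ that defines $\N$ near $a$. For $x$ near $a$ put
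\[
g_a(x)=\big(Dh_a(a)|_{\xi(x)}\big)^{-1}h_a(x)\in\xi(x).
\]
Then $g_a$ vanishes on $\N$, and $Dg_a(a)$ is the identity on $\xi(a)$. After shrinking the domain, $Dg_a(x)|_{\xi(x)}$ is within $1/2$ of the identity of $\xi(x)$ at all points $x$ of $\N$ in the domain.

Let $g=\sum\theta_ag_a$ for a smooth partition of unity near $K$. Then $g$ vanishes on $\N$ near $K$, and $Dg(x)|_{\xi(x)}$ is invertible for $x\in K$. So near $K$ the section $g$ is transverse to zero, and its zero set is a $d$-manifold in which $\N$ is open. Shrinking $U$ gives the first property.

Whitney's extension theorem \cite{W34} provides a $C^m$ map $G:\R^n\to\R^n$, smooth off $K$, with the same $m$-jets as $g$ on $K$. Let $\tilde g(x)$ be the orthogonal projection of $G(x)$ to $\xi(x)$. It also has the same $m$-jets as $g$ on $K$. After shrinking $U$ again, the implicit function theorem gives the second property.
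\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:adjust} we may assume that the prescribed jets are tangent to $f$. Proposition \ref{prop:paste} gives a section $\N$ with those jets and with $T\N|_E$ close, hence homotopic, to $f$. Apply Lemma \ref{lem:equation} with $K=E$. Let $\rho$ be smooth, compactly supported in $U$, and equal to $1$ near $E$. By Sard's theorem, $\rho$ has a regular value $t\in(0,1)$ on the smooth manifold $\tilde g^{-1}(0)\setminus E$. Take $\M=\tilde g^{-1}(0)\cap\{\rho\ge t\}$.
\end{proof}

This $\M$ is smooth off $E$, and the choice of $\rho$ lets us make it an arbitrarily small neighborhood of $E$ in $\tilde g^{-1}(0)$.

\begin{proposition}\label{prop:close}
If $\N$ is a closed manifold, then $\eu(T\N)$ is null-homotopic. Conversely, let $K$ be a compact subset of any manifold $\N$, and suppose $\eu(T\N|_K)$ is null-homotopic. Then there is a closed manifold $\M\supset K$ that is smooth off $K$ and has the same $m$-jets as $\N$ along $K$.
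\end{proposition}

\begin{proof}
Let $\N$ be closed and apply Lemma \ref{lem:equation} with $K=\N$. Let $\rho\ge0$ be continuous, compactly supported in $U$, and positive on $\N$. Send $x\in\R^n$ to $(\xi(x),g(x)/\rho(x))$ if $\rho(x)>0$, and to $\infty$ otherwise. This map $\R^n\to Th_n$ is continuous, because $g\ne0$ at the points of $U$ where $\rho=0$. Its restriction to $\N$ is homotopic to $\eu(T\N)$, and $\R^n$ is contractible.

For the converse, apply Lemma \ref{lem:equation} and let $\Phi_0=(\xi,\tilde g):U\to\gamma_n$. By hypothesis $\Phi_0|_K$ is homotopic to the constant map $\infty$. By compactness the homotopy lies in $Th_k$ for some $k\ge n$. Together with $\Phi_0$ and the constant map, it defines a map
\[
h:(K\times[0,1])\cup(U\times\{0,1\})\to Th_k,\qquad h(\cdot,0)=\Phi_0,\quad h(\cdot,1)=\infty.
\]
Since $Th_k$ is an absolute neighborhood retract, $h$ extends over $U'\times[0,1]$ for some open $U'\supset K$. Choose a continuous $\tau:\R^n\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact subset of $U'$. Set $\Phi(x)=h(x,\tau(x))$ on $U'$ and $\Phi=\infty$ elsewhere. Then $\Phi$ is continuous, equals $\Phi_0$ near a compact neighborhood $A$ of $K$, and equals $\infty$ outside a compact set.

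Let $V=\Phi^{-1}(\gamma_k)$, and write $|\cdot|$ for the fiber norm on $\gamma_k$. Near the relatively closed subset $A\setminus K$ of $V\setminus K$, the map $\Phi$ is smooth and transverse to the zero section. So there is a smooth $\Phi':V\setminus K\to\gamma_k$ that is transverse to the zero section, equals $\Phi$ on $A\setminus K$, and satisfies $|\Phi'|>|\Phi|-1$. Extend it by $\Phi'=\Phi$ on $K$, and let $\M$ be the preimage of the zero section. It is a $C^m$ manifold of codimension $c$ that agrees with $\tilde g^{-1}(0)$ near $K$. It is compact, being a closed subset of the compact set $\{x\in V:|\Phi(x)|\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b), (c), (d)]
Part (b), with prescribed jets, follows from Proposition \ref{prop:close} applied to $K=E$ and the section found in (a).

For (c), if $\eu(f)$ is null-homotopic, then the pullback $w_c(f^\perp)$ of the Thom class is zero. Conversely, suppose $w_c(f^\perp)=0$, and take $\M$ from (a). By continuity of \v Cech cohomology, we may shrink $\M$ so that $w_c(T\M^\perp)=0$ on all of $\M$. It suffices to show that $\eu(T\M)$ is null-homotopic on each component $X$ of $\M$.

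If $X$ is closed, use Proposition \ref{prop:close}. Otherwise $X$ has the homotopy type of a complex of dimension at most $d-1$. All mod $2$ classes of positive degree on $MO(c)$ pull back to zero on $X$. For $c=1$ this finishes the proof, by Theorem \ref{thm:thom}. For $c\ge2$ it shows that $\eu(TX)$ lifts to the homotopy fiber of Thom's map. That fiber is $(2c-1)$-connected and $d-1\le2c-1$, so the lift is null-homotopic.

For (d), we have $c>d-\alpha(d)$. Since $\alpha(d)\le(d+1)/2$, this implies $d\le2c$. Take $\M$ from (a). The class $w_c(T\M^\perp)=\bar w_c(\M)$ is the restriction of $\bar w_c$ of the abstract double of $\M$, so it vanishes by Theorem \ref{thm:massey}. Now apply (c).
\end{proof}

\begin{proof}[Proof of connectedness in Theorem \ref{thm:main}]
Let $\M$ be the compact section constructed in (a) or (b). It is smooth off $E$. If a component of $\M$ lies in $E$, then that component is closed. Either we are in the exceptional case, or it equals $E$ and we take it as our manifold.

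Otherwise, remove from each closed component a small open disc whose closure misses $E$. Every component of the resulting manifold $\M_0$ has boundary. In case (b), $\eu(T\M_0)$ is null-homotopic by Proposition \ref{prop:close}.

The manifold $\M_0$ has the homotopy type of a complex of dimension at most $d-1\le n-2$. By Alexander duality, $\R^n\setminus\M_0$ is connected. So if $\M_0$ is disconnected, we can join boundary points of two components by a smooth embedded arc that meets $\M_0$ only at its ends and leaves along the outward conormals. Since $\Gr(n-1,d-1)$ is connected, the tangent planes of $\partial\M_0$ at the two ends extend to a field of $(d-1)$-planes normal to the arc. Use this field to thicken the arc to a thin band $[0,1]\times D^{d-1}$, attach it, and round the corners.

Every component still has boundary, and nothing has changed near $E$. Up to homotopy we have joined two different components by an edge, so a null-homotopic Euler map stays null-homotopic. After finitely many steps we reach a connected $\M_1$, which settles case (a). In case (b), apply Proposition \ref{prop:close} to the interior of $\M_1$ and a compact connected subset $K\supset E$ of that interior. Keep the component containing $K$.
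\end{proof}

\section{Selections for Curves and Surfaces}\label{sec:selection}

We use the following case of Michael's theorem \cite[Theorem 1.2]{Mi}. Here $\dim$ is covering dimension.

\begin{theorem}\label{thm:michael}
Let $X$ be a compact metric space, and let $A\subset X$ be a closed set such that $\dim C\le1$ for every compact $C\subset X\setminus A$. Let $\phi$ be a lower semicontinuous map from $X$ to the nonempty, closed, path-connected subsets of a complete metric space $Y$. Suppose that each neighborhood $U$ of each $y\in Y$ contains a neighborhood $V$ of $y$ such that, for all $x$, any two points of $\phi(x)\cap V$ are joined by a path in $\phi(x)\cap U$. Then every continuous selection of $\phi|_A$ extends to a continuous selection of $\phi$.
\end{theorem}

The point of the next proof is that, away from the set where the tangent plane is forced, $E$ has dimension at most $d-1$.

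\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Take $X=E$, $Y=\Gr(n,d)$ and $\phi=\hat H$. By \eqref{eq:affine}, $\hat H(x)$ is affine in every chart. So it is closed, and it is path-connected because any two planes lie in a common chart. The local path condition holds with $V$ a small ball in a chart. By Lemma \ref{lem:local}, every plane in $\hat H(a)$ is the value at $a$ of a continuous selection defined near $a$. So $\hat H$ is lower semicontinuous.

Let $A$ be the set of $x$ for which $\hat H(x)$ is a single plane. Lower semicontinuity shows that $A$ is closed and that this plane depends continuously on $x\in A$.

Let $a\in E\setminus A$. Choose two distinct planes of $\hat H(a)$, and an $\Omega_Q$ containing both. Lemma \ref{lem:local} gives $F$ and $F'$ with $\nabla F(a_Q)\ne\nabla F'(a_Q)$ whose graphs both contain a neighborhood of $a$ in $E$. Some component of $F-F'$ has nonzero gradient at $a_Q$, so near $a_Q$ its zero set is a $(d-1)$-dimensional manifold. The map $x\mapsto x_Q$ embeds a compact neighborhood of $a$ in $E$ into this zero set. By the sum theorem for covering dimension, every compact subset of $E\setminus A$ has dimension at most $d-1\le1$. Theorem \ref{thm:michael} now gives a selection.
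\end{proof}

This completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor} follows from it and Lemma \ref{lem:star}, since $2d-\alpha(d)$ equals $1$ for $d=1$ and $3$ for $d=2$.

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) This example is from the introduction of \cite{ON}. Let $V:S^1\to\Gr(n-2,d-2)$ be a smooth non-contractible loop, and let $D$ be the closed unit disc. Put
\[
E=(D\times\{0\})\cup\{(z,v):|z|=1,\ v\in V(z),\ |v|\le1\}\subset\R^2\times\R^{n-2}.
\]
Near points with $|z|=1$, the set $E$ lies in the manifold $\{(z,v):z\neq0,\ v\in V(z/|z|)\}$. Near its other points it lies in a $d$-plane. So $\HH_*$ is nontrivial. On $D\times\{0\}$ a selection would have the form $\R^2\oplus V'(z)$ with $V'=V$ on $S^1$, and this would contract the loop.

(b) For each power of two $p$ we construct a compact smooth $p$-manifold with boundary $E_p\subset\R^{2p-1}$ whose normal bundle has $w_{p-1}\ne0$. Let $E_1=[0,1]$. For $p\ge2$, immerse $\RP^p$ in $\R^{2p-1}$ \cite{W44}. Since $2(p-1)<2p-1$, a small perturbation makes the immersion injective on $\RP^{p-1}$, and therefore on a neighborhood of it. Let $E_p$ be the image of a thin closed tubular neighborhood of $\RP^{p-1}$. If $a$ generates $H^1(\RP^p;\Z_2)$, the total normal class is
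\[
(1+a)^{-p-1}=(1+a^p)^{-1}(1+a)^{-1}.
\]
Its term of degree $p-1$ is $a^{p-1}$, which is nonzero on $\RP^{p-1}$.

Let $k=2d-n$, so that $\alpha(d)\le k<d$. Starting from the binary expansion and repeatedly halving terms, write $d=p_1+\dots+p_k$ as a sum of exactly $k$ powers of two. Let
\[
E=E_{p_1}\times\dots\times E_{p_k}\subset\R^{2d-k}=\R^n .
\]
This set lies in the product of slightly larger open manifolds. By the product formula and the K\"unneth theorem, the normal bundle of that product has $w_c\ne0$ on $E$. Any $C^1$ $d$-manifold containing $E$ has the same tangent planes along $E$. By Proposition \ref{prop:close} with $m=1$, it cannot be closed.

(c) Let $E=\{te_1:0\le t\le1\}$. Since $1<d<n$, there are distinct $d$-planes $W_0,W_1$ containing $e_1$. For $0<t<1$, let $H(te_1)$ consist of the $m$-jets at $te_1$ of all $d$-planes containing $e_1$. For $t\in\{0,1\}$, let it consist of the jet of $W_t$ alone.

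For $0<t<1$, the set $H^Q(te_1)$ consists of the linear maps $A$ with $A(e_1)_Q=(e_1)_Q^\perp$, so it is affine. We thus have a nontrivial, proper, consistent M-bundle. It is Glaeser-stable, because each of its jets is the jet of a plane whose jets are allowed at all nearby points. A path from $W_0$ to $W_1$ through planes containing $e_1$ is a selection.

Suppose $\M$ were a section. At each point of $E$ it has the $2$-jet of a plane, so the derivative of $x\mapsto T_x\M$ vanishes there. Then $T_x\M$ is constant along the segment, which gives $W_0=W_1$, a contradiction.
\end{proof}

\section{Undecidability}\label{sec:undec}

We start with a form of Hilbert's tenth problem suited to linking numbers. A \emph{linking system} consists of a finite set $I$ partitioned into nonempty blocks $I_0,\dots,I_s$, a nonempty subset $J\subset I$, and an antisymmetric integer matrix $(\lambda_{ab})_{a,b\in I}$. A \emph{solution} is a vector $t\in\Z^I$ with $t_a=1$ for all $a\in J$ and
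\[
L_q(t):=\sum_{a\in I_q}\sum_{b\in I}\lambda_{ab}t_at_b=0\qquad(1\le q\le s).
\]

\begin{lemma}\label{lem:dioph}
No algorithm decides whether a linking system has a solution.
\end{lemma}

\begin{proof}
Solvability of polynomial equations over $\Z$ is undecidable \cite{Mat}. By introducing a variable for each monomial, we may rewrite any such equation as $z_0=1$ together with finitely many equations $z_iz_j=\ell(z)$, where each $\ell$ is an integer linear form.

We name indices by their variables. Let $I_0$ consist of the $z_i$. For each equation $z_iz_j=\ell(z)$, add two new blocks $\{\kappa'\}$ and $\{y,\kappa\}$. Let $J$ consist of $z_0$ and all the $\kappa$ and $\kappa'$. Define the rows of $\lambda$ indexed by $\kappa'$, $y$ and $\kappa$ to be the coefficient vectors of the linear forms
\[
y-z_i,\qquad z_j-\kappa',\qquad z_i-\ell(z),
\]
respectively. These rows are compatible with antisymmetry, and we use antisymmetry to fill in the rows indexed by $I_0$, with zeros in $I_0\times I_0$. The two new equations are
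\[
\kappa'(y-z_i)=0,\qquad y(z_j-\kappa')+\kappa(z_i-\ell(z))=0.
\]
When $\kappa=\kappa'=1$, they say exactly that $y=z_i$ and $z_iz_j=\ell(z)$.
\end{proof}

\begin{lemma}\label{lem:realize}
From a linking system one can compute compact rational polyhedra $S\subset Y\subset\R^5$, with $S$ connected and two-dimensional, and isomorphisms
\[
H^2(Y;\Z)\cong\Z^I,\qquad H^2(S;\Z)\cong\Z^J,\qquad H^4(Y;\Z)\cong\Z^s
\]
under which restriction to $S$ is the coordinate projection and the cup square is $t\mapsto(2L_q(t))_{q=1}^s$.
\end{lemma}

\begin{proof}
The stated properties can be checked by a finite simplicial computation. So it suffices to prove existence, since an exhaustive search will then terminate.

The linking number of $2$-cycles in $S^5$ is antisymmetric. Choose disjoint oriented $2$-spheres $K_a\subset S^5$, $a\in I$, with $\lk(K_a,K_b)=\lambda_{ab}$ for $a\ne b$. To obtain them, start from the unlink. Tubing $K_a$ to a meridian of $K_b$ changes $\lk(K_a,K_b)$ by $\pm1$, with either sign available, and affects no other pair.

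The normal bundle of $K_a$ is stably trivial and has rank $3$ over $S^2$, so it is trivial. Take disjoint tubular neighborhoods $K_a\times D^3$, and let $Y_0$ be the complement of their interiors. Its boundary components are products $\partial_a=K_a'\times\mu_a$, where $K_a'$ is a parallel copy of $K_a$ and $\mu_a$ is a meridian with $\lk(\mu_a,K_a)=1$. The spheres $K_a$ and $K_a'$ can be interchanged by an isotopy, so antisymmetry gives $\lk(K_a',K_a)=0$.

By Alexander duality the meridians form a basis of $H_2(Y_0)$, and the numbers $t_a=x(\mu_a)$ identify $H^2(Y_0)$ with $\Z^I$. The class of $K_a'$ is $\sum_b\lambda_{ab}\mu_b$. With the boundary orientations, and up to a sign independent of $a$,
\begin{equation}\label{eq:square}
\langle x^2,[\partial_a]\rangle=2\,x(\mu_a)\,x(K_a')=2t_a\sum_b\lambda_{ab}t_b .
\end{equation}

Within each block, join the tubular neighborhoods by thin disjoint solid tubes, following a tree and avoiding the meridians. This gives disjoint connected regions $R_0,\dots,R_s$. Let $Y$ be the complement of their interiors. Placing $\infty$ inside $R_0$, we have $Y\subset\R^5$.

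By Alexander duality again, $H^2(Y_0)\to H^2(Y)$ is an isomorphism, and evaluation on $\partial R_1,\dots,\partial R_s$ identifies $H^4(Y)$ with $\Z^s$. In $Y_0$ the cycle $\partial R_q$ is homologous to $\sum_{a\in I_q}\partial_a$. So \eqref{eq:square} gives the formula for the cup square, after a common change of sign if necessary. Let $S$ be the union of the $\mu_a$, $a\in J$, with arcs in $Y$ that join them in a tree. Finally, replace $(Y,S)$ by an isotopic pair of rational polyhedra.
\end{proof}

Let $\sigma\in H^2(S;\Z)$ correspond to $(1,\dots,1)$, and let $\iota$ generate $H^2(S^2;\Z)$. By Hopf's theorem, maps $S\to S^2$ are classified by the pullback of $\iota$. We can compute a polynomial map $p:\R^5\to\R^3$ with rational coefficients, nonzero on $S$, such that $(p/|p|)^*\iota=\sigma$ on $S$. Indeed, first search for a simplicial map $u_0$, from a subdivision of $S$ to the boundary of a tetrahedron around the origin, that represents $\sigma$. Then search for $p$ with $|p-u_0|<|u_0|$ on $S$. Such a $p$ exists by Weierstrass approximation, and the inequality can be checked by Tarski's theorem.

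\begin{lemma}\label{lem:equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] the linking system has a solution;
\item[(ii)] $\sigma$ extends to a class $x\in H^2(Y;\Z)$ with $x^2=0$;
\item[(iii)] $p|_S$ extends to a continuous map $Y\to\R^3\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:realize} shows that (i) and (ii) are equivalent, and (iii) implies (ii) because $\iota^2=0$. The remaining implication is a classical criterion of Steenrod, whose proof we recall. As a compact polyhedron in $\R^5$, $Y$ has the homotopy type of a complex of dimension at most $4$. So $x$ is represented by a map $Y\to\CP^2$. The only obstruction to deforming it into $\CP^1$ is $x^2\in H^4(Y;\pi_4(\CP^2,\CP^1))=H^4(Y;\Z)$. Thus $x=u^*\iota$ for some $u:Y\to S^2$. By Hopf's theorem $u|_S$ is homotopic to $p|_S$ in $\R^3\setminus\{0\}$, and homotopy extension gives (iii).
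\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Let $l=d-3\ge5$. Regard $Y$ as a subset of $\R^l$ and $p$ as a polynomial on $\R^l$. Let $B\subset\R^l$ be a closed ball of integer radius, centered at the origin, that contains $Y$. Write $\R^n=\R^l\times\R^{c+3}$, with $\R^3\oplus\R e_4=\R^4\subset\R^{c+3}$. Define
\[
E=(B\times\{0\})\ \cup\ (Y\times[-1,1]e_4)\ \cup\ \{(z,v):z\in S,\ v\in\R^3,\ v\cdot p(z)=0,\ |v|\le1\}.
\]
This set is compact, semialgebraic and computable from the linking system. It deformation retracts onto $B\times\{0\}$, so it is contractible.

For a smooth nowhere-zero map $\nu$ from an open subset of $\R^l$ to $\R^4$, the set
\[
\M_\nu=\{(z,v):v\in\R^4,\ v\cdot\nu(z)=0\}
\]
is a smooth $d$-manifold. It contains the part of $E$ over the domain of $\nu$, provided $\nu\perp e_4$ on $Y$ and $\nu=p$ on $S$. Take $\nu=p$ near points of $S$, and $\nu$ constant in $\R^3$ near other points. This shows that $E$ is locally contained in real-analytic $d$-manifolds.

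Suppose the system has a solution. Take the map in Lemma \ref{lem:equiv}(iii), extend it to $\R^l$, approximate it smoothly, and patch it with $p$ near $S$. This gives a smooth $u:\R^l\to\R^3$ that is nonzero on $Y$ and equals $p$ on $S$. Let $\psi$ be a smooth function whose zero set is exactly $Y$. Then $\nu=u+\psi e_4$ never vanishes, and $E\subset\M_\nu$. Since $E$ is contractible, Corollary \ref{cor} gives a closed manifold containing $E$. One of its components contains $E$.

Conversely, suppose $E$ lies in a $C^1$ $d$-manifold $\M$, with or without boundary. For $z\in B$ the plane $T_{(z,0)}\M$ contains $\R^l$. So it equals $\R^l\oplus W(z)$, where $W\subset B\times\R^{c+3}$ is a continuous bundle of rank $3$. Since $B$ is a ball, $W$ has an isometric trivialization.

Over $Y$ the vector $e_4$ is a unit section of $W$. In the trivialization it becomes a map $u:Y\to S^2$, and its orthogonal complement in $W$ is isomorphic to $u^*TS^2$. Over $S$ that complement is the plane field $p^\perp\subset\R^3$, which is $(p/|p|)^*TS^2$. As $S$ is connected, comparing Euler classes gives $2u^*\iota|_S=\pm2\sigma$. The group $H^2(S;\Z)$ has no torsion, so one of $\pm u^*\iota$ extends $\sigma$. Its square is zero, and by Lemma \ref{lem:equiv} the system has a solution.

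Either decision procedure in the theorem would therefore contradict Lemma \ref{lem:dioph}.
\end{proof}

\begin{remark}\label{rmk:low}
The existence of a manifold containing $E$ is also undecidable for $(d,n)=(6,8)$ and $(7,8)$. The polyhedron $Y$ constructed above is the closure of its interior and has $H^1(Y;\Z_2)=0$, and both conditions can be added to the search. In $\R^5\times\R^3$, take the union of $Y\times\{0\}$ with the set of $(z,v)$ such that $z\in S$, $|v|\le1$, and $v$ is parallel to $p(z)$ (for $d=6$) or perpendicular to $p(z)$ (for $d=7$).

A manifold containing this set extends the line field $\R p$ from $S$ to a map $Y\to\RP^2$. That map lifts to $S^2$, and since $S$ is connected, Lemma \ref{lem:equiv}(iii) holds. Conversely, a smooth nowhere-zero extension of $p|_S$ to a neighborhood of $Y$ gives the manifold, as above.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} C. Bonatti and S. Crovisier, Center manifolds for partially hyperbolic set without strong unstable connections, arXiv:1401.2452.
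\bibitem{B} R. L. W. Brown, Immersions and embeddings up to cobordism, \emph{Canad. J. Math.} 23 (1971), 1102--1115.
\bibitem{CKMVW} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek and U. Wagner, Extendability of continuous maps is undecidable, \emph{Discrete Comput. Geom.} 51 (2014), 24--66.
\bibitem{F06} C. Fefferman, Whitney's extension problem for $C^m$, \emph{Ann. of Math.} 164 (2006), 313--359.
\bibitem{FL14} C. Fefferman and G. K. Luli, The Brenner--Hochster--Koll\'ar and Whitney problems for vector-valued functions and jets, \emph{Rev. Mat. Iberoam.} 30 (2014), 875--892; arXiv:1209.2449.
\bibitem{H} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem{MW} F. Manin and S. Weinberger, Algorithmic aspects of immersibility and embeddability, arXiv:1812.09413.
\bibitem{Ma} W. S. Massey, On the Stiefel--Whitney classes of a manifold, \emph{Amer. J. Math.} 82 (1960), 92--102.
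\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{Mi} E. Michael, Continuous selections. II, \emph{Ann. of Math.} 64 (1956), 562--580.
\bibitem{ON} K. O'Neill, A Whitney extension problem for manifolds, arXiv:2310.13115.
\bibitem{T} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, \emph{Comment. Math. Helv.} 28 (1954), 17--86.
\bibitem{W34} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.
\bibitem{W44} H. Whitney, The singularities of a smooth $n$-manifold in $(2n-1)$-space, \emph{Ann. of Math.} 45 (1944), 247--293.
\end{thebibliography}

\end{document}
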